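\documentclass[11pt,leqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathrm{dist}}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the universal threshold for geometric embeddings of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{geometric embedding} of a graph places its vertices in a normed space so that the edges are exactly the pairs at distance at most one. Altschuler, Dodos, Tikhomirov and Tyros proved that, whatever the norm, the dimension needed to embed all $N$--vertex trees of bounded degree lies between $\frac12\,\frac{\log N}{\log\log N}$ and $64\,\frac{\log N}{\log\log N}$. Their argument relies on thin-shell concentration and on the solution of the slicing problem. We give a short proof from first principles, in which the norm enters only through an Auerbach basis and the scaling of volume. If the final union bound is replaced by the symmetric local lemma, the same proof shows that the threshold is $(1+o(1))\frac{\log N}{\log\log N}$, which answers a question of those authors.
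\end{abstract}

\maketitle

\section{Introduction} \label{sec1}

Let $G=(V,E)$ be a graph and let $X$ be a real normed space. A \emph{geometric embedding} of $G$ into $X$ is a map $\zeta\colon V\to X$ such that, for distinct $u,v\in V$,
\[ \{u,v\}\in E \quad\Longleftrightarrow\quad \|\zeta(u)-\zeta(v)\|_X\leqslant 1. \]

For trees, such embeddings were first studied in specific norms. Frankl and Maehara \cite{FM86} showed that the least Euclidean dimension that accommodates the complete binary tree on $N$ vertices has order $\frac{\log N}{\log\log N}$. For the maximum norm, Babu, Basavaraju, Chandran, Rajendraprasad and Sivadasan \cite{BBCRS14} determined the least dimension for every tree up to a constant factor, by adapting a method of Krauthgamer and Lee \cite{KL07}.

Arbitrary norms were treated by Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT25}, who discovered that for trees of bounded degree the order $\frac{\log N}{\log\log N}$ is the same in all of them. Their embedding is a random walk indexed by the tree. Its analysis combines Klartag's thin-shell estimate \cite{Kl07}, the Klartag--Lehec solution of the slicing problem \cite{KL25}, John's theorem, Gaussian concentration and the asymmetric local lemma. The aim of this note is to prove their theorem without any of these tools. The argument also identifies the best constants, so we state the result in that form.

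\begin{theorem}[Universal threshold, with optimal constants] \label{thm:main}
Let $0<\alpha_0<1<\alpha_1$, and let $\Delta\geqslant 3$ be an integer. There is $N_0=N_0(\Delta,\alpha_0,\alpha_1)$ such that the following hold for all integers $N\geqslant N_0$ and all finite-dimensional normed spaces $X$.
\begin{enumerate}
\item[$(A)$] If\, $\dim(X)\leqslant \alpha_0\,\frac{\log N}{\log\log N}$, then some $N$--vertex tree of maximum degree at most $\Delta$ has no geometric embedding into $X$.
\item[$(B)$] If\, $\dim(X)\geqslant \alpha_1\,\frac{\log N}{\log\log N}$, then all $N$--vertex trees of maximum degree at most $\Delta$ have a geometric embedding into $X$.
\end{enumerate}
\end{theorem}

\begin{remark}
The choice $\alpha_0=\frac12$, $\alpha_1=64$ gives \cite[Theorem 1.1 and Remark 1.2]{ADTT25}. For every $\alpha_1>2$, and so for this choice, the proof below quotes no outside result. The range $1<\alpha_1\leqslant 2$ takes one more paragraph, which uses the symmetric local lemma. It settles \cite[Problem 1.5]{ADTT25}: both optimal constants are equal to $1$.
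\end{remark}

Two translates $x+K$ and $y+K$ of a convex body meet exactly when $x-y\in K-K$. Applying part $(B)$ to the norm with unit ball $K-K$, we obtain the sharp form of \cite[Corollary 1.3]{ADTT25}.

\begin{corollary}
With $\alpha_1$, $\Delta$ and $N$ as in Theorem \ref{thm:main}, let $K$ be a convex body of dimension at least $\alpha_1\,\frac{\log N}{\log\log N}$. Then each $N$--vertex tree of maximum degree at most $\Delta$ is the intersection graph of a family of translates of $K$.
\end{corollary}

\begin{remark}
We do not address the H\"older estimate noted in \cite[Remark 1.4]{ADTT25}, which is an additional feature of the embedding built there, or the question about growing degrees in \cite[Problem 1.6]{ADTT25}.
\end{remark}

\subsection*{Proof overview}

Part $(A)$ is the packing argument of \cite{FM86}, as presented in \cite{ADTT25}. For part $(B)$ we fix a scale $s$ slightly smaller than $\frac{\log N}{\log\log N}$, and take the sum of an explicit map and a random one.

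Pairs at \textbf{small} distance, less than $4s$, are separated by the explicit map. Each edge is given a vector of an Auerbach basis, determined by its color in a proper edge coloring and by its depth modulo $4s$. The edge spends most of its unit length in that direction, and lends a small amount to the directions of the adjacent edges. This amount grows geometrically with the color. Of two consecutive edges in a path, the one with the smaller color therefore receives more than it has lent, and its coordinate exceeds $1$ in absolute value. Only $4s\Delta$ basis vectors are used. The others span a subspace $Z$ of almost full dimension, and moving vertices parallel to $Z$ cannot undo the separation.

Pairs at \textbf{large} distance are separated by the random map, which takes values in $Z$. We do not draw a new random vector for each edge, but follow the same one for $s$ steps and then retrace it. The difference of the images of two distant vertices then contains a \emph{single} uniform vector of the unit ball of $Z$ with a coefficient of order $s$. After conditioning on all other vectors, the probability of failure is a ratio of two volumes. No estimate for sums of independent vectors is needed, and it was for such estimates that \cite{ADTT25} required the thin-shell and slicing theorems.

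Several ingredients have precedents. From \cite{ADTT25} we keep the use of uniform vectors in a unit ball, the idea of a small random perturbation reserved for distant pairs, and (for the optimal constant) the use of the local lemma. Auerbach bases were used by Glakousakis and Mercourakis \cite{GM15} to find unit vectors at mutual distances greater than one, in a finite-dimensional version of a theorem of Kottman \cite{Ko75}. Overlapping layers of a tree appear in \cite{KL07,BBCRS14}, and sums of Lipschitz bumps with vector or random coefficients are a standard device in metric embeddings; see, e.g., \cite{As83,Ra99}.

\section{Background material} \label{sec2}

\subsection{Notation}

The closed unit ball of a normed space $X$ is denoted by $B_X$. Every tree $T=(V,E)$ is given a root, and $\dist_T$ is its graph distance. The \emph{depth} $|v|$ of a vertex $v$ is its distance from the root, and the \emph{ancestors} of $v$ are the vertices of the path from the root to $v$, including $v$. The \emph{upper endpoint} of an edge $e$ is the one nearer to the root; its depth is the \emph{level} $\ell(e)$ of $e$. We write $e\sim f$ if $e$ and $f$ are distinct edges with a common vertex.

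Suppose that $T$ has maximum degree at most $\Delta$. Then for each edge $e$ there are at most $2\Delta-2$ edges $f\sim e$. Moreover, coloring the edges greedily from the root downwards produces a \emph{proper coloring} $c\colon E\to\{0,\dots,\Delta-1\}$, that is, one with $c(e)\neq c(f)$ whenever $e\sim f$.

\subsection{Auerbach bases}

The following classical fact has a two-line proof.

\begin{fact}[Auerbach] \label{fact:auerbach}
If $X=(\mathbb{R}^m,\|\cdot\|_X)$ is a normed space, then it has a basis $b_1,\dots,b_m\in B_X$ whose coordinate functionals satisfy $|b_i^*(x)|\leqslant\|x\|_X$ for all $i$ and all $x\in X$.
\end{fact}

\begin{proof}
Choose $b_1,\dots,b_m\in B_X$ to maximize $|\det(b_1,\dots,b_m)|$. Replacing $b_i$ by $x\in B_X$ multiplies this nonzero determinant by $b_i^*(x)$, so $|b_i^*(x)|\leqslant 1$.
\end{proof}

\subsection{Lov\'{a}sz local lemma}

The next statement (see \cite[Corollary 5.1.2]{AS16}) is needed only when $\alpha_1\leqslant 2$.

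\begin{lemma}[Symmetric local lemma] \label{lem:LLL}
Consider finitely many events, each of probability at most $p$, and each mutually independent of all but at most $D$ of the others. If\, $\mathrm{e}\,p\,(D+1)\leqslant 1$, then with positive probability none of them occurs.
\end{lemma}

\section{Preparatory lemmas} \label{sec3}

We need two lemmas, one for each range of distances. The first is deterministic, and the number of vertices plays no role in it.

\begin{lemma} \label{lem:local}
Let $\Delta,r\geqslant 3$ be integers, and put $\varepsilon:=(3\Delta)^{-\Delta}$. Let $T=(V,E)$ be a tree of maximum degree at most $\Delta$, and let $X$ be a normed space of finite dimension $m>r\Delta$. Then there are a map $\varphi\colon V\to X$ and a subspace $Z\subseteq X$ of dimension $m-r\Delta$ such that
\begin{enumerate}
\item[(i)] $\|\varphi(u)-\varphi(v)\|_X\leqslant 1-2\varepsilon$ whenever $\{u,v\}\in E$, and
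\item[(ii)] $\|\varphi(u)-\varphi(v)+z\|_X>1$ whenever $2\leqslant\dist_T(u,v)<r$ and $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a proper coloring $c\colon E\to\{0,\dots,\Delta-1\}$, and call the pair $\big(\ell(e)\bmod r,\ c(e)\big)$ the \emph{label} of the edge $e$. Assign distinct vectors of the basis in Fact \ref{fact:auerbach} to the $r\Delta$ possible labels, and let $Z$ be the span of the remaining basis vectors. Write $b_e$ for the vector assigned to the label of $e$, and $b_e^*$ for its coordinate functional; note that $b_e^*$ vanishes on $Z$. Put
\begin{equation} \label{eq:xe}
t_e:=(3\Delta)^{c(e)}\varepsilon \qquad\text{and}\qquad
x_e:=(1-2\Delta t_e)\,b_e-t_e\sum_{g\sim e}b_g.
\end{equation}
Since $T$ is a tree, there is a map $\varphi\colon V\to X$ such that $\varphi(u)-\varphi(v)=x_e$ whenever $e=\{u,v\}$ is an edge and $u$ is its endpoint of even depth. As $\varepsilon\leqslant t_e\leqslant\frac{1}{3\Delta}$, we have
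\[ \|x_e\|_X\leqslant (1-2\Delta t_e)+(2\Delta-2)\,t_e\leqslant 1-2\varepsilon, \]
which proves (i).

For (ii), let $P$ be the path from $u$ to $v$, and let $e_1,\dots,e_k$ be its edges in order, so that $2\leqslant k<r$. The parity of the depth alternates along $P$, and hence
\begin{equation} \label{eq:alternating}
\varphi(u)-\varphi(v)=\pm\sum_{i=1}^{k}(-1)^i x_{e_i}.
\end{equation}
Let $w$ be the vertex of $P$ of least depth. If $w\notin\{u,v\}$, take the two edges of $P$ at $w$; otherwise, take the first two edges of $P$ starting from $w$. Name them $e$ and $f$ so that $c(e)<c(f)$. In either case $e\sim f$, the level $\ell(e)$ is $|w|$ or $|w|+1$, and the upper endpoint of $e$ is the only vertex of $P$ of depth $\ell(e)$.

We claim that \emph{an edge $g$ that has a vertex on $P$ and has the same label as $e$ must equal $e$}. Indeed, $|w|-1\leqslant\ell(g)\leqslant|w|+k$, so $|\ell(g)-\ell(e)|\leqslant k<r$. The two levels agree modulo $r$, so they are equal. In particular, the lower endpoint of $g$ is not $w$. Since $P$ contains the parent of each of its vertices other than $w$, the upper endpoint of $g$ lies on $P$. It has depth $\ell(e)$, so it is the upper endpoint of $e$. As $c(g)=c(e)$ and the coloring is proper, $g=e$.

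Every edge that occurs in the formula \eqref{eq:xe} for $x_{e_i}$ has a vertex on $P$. The claim thus gives
\[ b_e^*(x_{e_i})=
\begin{cases}
1-2\Delta t_e & \text{if } e_i=e,\\
-t_{e_i} & \text{if } e_i\sim e,\\
0 & \text{otherwise.}
\end{cases} \]
In \eqref{eq:alternating}, the edges $e_i\sim e$ carry the sign opposite to that of $e$. One of them is $f$, and $t_f\geqslant 3\Delta t_e$. Therefore, for every $z\in Z$,
\[ \|\varphi(u)-\varphi(v)+z\|_X\geqslant\big|b_e^*\big(\varphi(u)-\varphi(v)\big)\big|
=1-2\Delta t_e+\sum_{i\colon e_i\sim e}t_{e_i}\geqslant 1+\Delta t_e>1. \qedhere \]
\end{proof}

The second lemma is the only small-ball estimate that we use.

\begin{lemma} \label{lem:smallball}
Let $Z$ be a subspace of finite dimension $d\geqslant 1$ of a normed space $X$, and let $\mathbf{Y}$ be uniformly distributed in $B_Z$. Then, for all $x\in X$ and $\lambda>0$,
\[ \mathbb{P}\big(\|x+\lambda\mathbf{Y}\|_X\leqslant 1\big)\leqslant(2/\lambda)^d. \]
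\end{lemma}

\begin{proof}
Any two points of $\{y\in Z\colon\|x+\lambda y\|_X\leqslant 1\}$ are at distance at most $2/\lambda$. This set is thus contained in a translate of $(2/\lambda)B_Z$, whose volume is $(2/\lambda)^d$ times that of $B_Z$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec4}

Throughout, $N$ is large in terms of $\Delta,\alpha_0,\alpha_1$, and $o(1)$ denotes a quantity that depends only on $N$ and these parameters and tends to zero as $N\to\infty$.

We begin with the known proof of part $(A)$. Let $T$ be an $N$--vertex tree in which all depths are at most $h:=\log_2N$. An example of maximum degree $3$ is the complete binary tree on $\{1,\dots,N\}$, where each $i\geqslant 2$ is joined to $\lfloor i/2\rfloor$; complete trees of higher degree qualify as well. Suppose that $\zeta$ is a geometric embedding of $T$ into a space $X$ of dimension $m$. At least $N/2$ vertices have depths of the same parity. No two of them are adjacent, so the balls of radius $\frac12$ around their images are disjoint. These balls lie in the ball of radius $h+\frac12$ around the image of the root. Comparing volumes gives $N/2\leqslant(2h+1)^m$, whence
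\[ m\geqslant\big(1-o(1)\big)\frac{\log N}{\log\log N}>\alpha_0\,\frac{\log N}{\log\log N}. \]

We turn to part $(B)$. Let $T=(V,E)$ be an $N$--vertex tree of maximum degree at most $\Delta$, and let $m:=\dim(X)\geqslant\alpha_1\frac{\log N}{\log\log N}$. Put
\[ \varepsilon:=(3\Delta)^{-\Delta},\qquad s:=\Big\lceil\frac{\log N}{(\log\log N)^2}\Big\rceil,\qquad
d:=m-4s\Delta,\qquad p:=\Big(\frac{4}{\varepsilon s}\Big)^d. \]
Then $d\geqslant(\alpha_1-o(1))\frac{\log N}{\log\log N}$ and $\log(\varepsilon s/4)=(1-o(1))\log\log N$, so that
\begin{equation} \label{eq:p}
p\leqslant N^{-\alpha_1+o(1)}.
\end{equation}

\subsection{Construction of the random embedding}

Apply Lemma \ref{lem:local} with $r=4s$ to obtain a map $\varphi\colon V\to X$ and a subspace $Z$ of dimension $d$. Call a vertex an \emph{anchor} if its depth is divisible by $s$, and let $A$ be the set of anchors. For $a\in A$ and $v\in V$, put
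\[ \tau_a(v):=
\begin{cases}
\min\{j,\,2s-j\} & \text{if $a$ is an ancestor of $v$ and } j:=\dist_T(a,v)<2s,\\
0 & \text{otherwise.}
\end{cases} \]
Along a path descending from $a$, the function $\tau_a$ climbs in unit steps from $0$ to $s$, returns to $0$ in unit steps, and stays there. Let $(\mathbf{Y}_a)_{a\in A}$ be independent and uniformly distributed in $B_Z$, and define
\begin{equation} \label{eq:zeta}
\boldsymbol{\zeta}(v):=\varphi(v)+\varepsilon\sum_{a\in A}\tau_a(v)\,\mathbf{Y}_a.
\end{equation}

Pairs at distance less than $4s$ are placed correctly for \emph{every} value of the random vectors. To see this, suppose first that $v$ is the parent of $u$. Since $\tau_a(a)=0$, the numbers $\tau_a(u)$ and $\tau_a(v)$ both vanish unless $a$ is an ancestor of $v$ with $0\leqslant\dist_T(a,v)<2s$. There are at most two such anchors, and for each of them $|\tau_a(u)-\tau_a(v)|\leqslant 1$. By Lemma \ref{lem:local}(i),
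\[ \|\boldsymbol{\zeta}(u)-\boldsymbol{\zeta}(v)\|_X\leqslant(1-2\varepsilon)+2\varepsilon=1. \]
If instead $2\leqslant\dist_T(u,v)<4s$, then $\|\boldsymbol{\zeta}(u)-\boldsymbol{\zeta}(v)\|_X>1$ by Lemma \ref{lem:local}(ii), because the sum in \eqref{eq:zeta} belongs to $Z$.

\subsection{The bad events}

For each pair $\{u,v\}$ with $\dist_T(u,v)\geqslant 4s$, consider the event
\[ \mathcal{B}_{u,v}:=\big[\|\boldsymbol{\zeta}(u)-\boldsymbol{\zeta}(v)\|_X\leqslant 1\big]. \]
By the preceding paragraph, $\boldsymbol{\zeta}$ is a geometric embedding as soon as none of these events occurs.

\begin{claim} \label{cl:far}
If\, $\dist_T(u,v)\geqslant 4s$, then $\mathbb{P}(\mathcal{B}_{u,v})\leqslant p$.
\end{claim}

\begin{proof}
Since $|u|+|v|\geqslant 4s$, we may assume that $|u|\geqslant 2s$. The interval $[s/2,3s/2]$ contains $s$ consecutive integers, so $u$ has an ancestor $a\in A$ with $s/2\leqslant\dist_T(a,u)\leqslant 3s/2$. For this anchor $\tau_a(u)\geqslant s/2$, while $\tau_a(v)=0$ because $\dist_T(a,v)\geqslant 4s-3s/2>2s$. Condition on all the random vectors except $\mathbf{Y}_a$. Then $\boldsymbol{\zeta}(u)-\boldsymbol{\zeta}(v)=x+\lambda\mathbf{Y}_a$, where $x\in X$ is fixed and $\lambda=\varepsilon\tau_a(u)\geqslant\varepsilon s/2$. The claim now follows from Lemma \ref{lem:smallball}.
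\end{proof}

\subsection{Completion of the proof of part $(B)$}

If $\alpha_1>2$, then by Claim \ref{cl:far} and \eqref{eq:p} the probability that some bad event occurs is at most
\[ N^2p\leqslant N^{2-\alpha_1+o(1)}<1. \]
This proves part $(B)$ for $\alpha_1>2$, and with it the theorem of \cite{ADTT25}.

Finally, let $1<\alpha_1\leqslant 2$. Say that $\mathcal{B}_{u,v}$ \emph{involves} the anchor $a$ if $\tau_a(u)\neq0$ or $\tau_a(v)\neq 0$. Each bad event involves at most four anchors, and is determined by the corresponding vectors $\mathbf{Y}_a$. Each $\tau_a$ is nonzero on at most $\Delta+\dots+\Delta^{2s-1}\leqslant\Delta^{2s}$ vertices, so each anchor is involved in at most $N\Delta^{2s}$ bad events. Hence every bad event is mutually independent of all but at most $D:=4N\Delta^{2s}$ of the others. Since $s=o(\log N)$, we have $D=N^{1+o(1)}$, and \eqref{eq:p} yields
\[ \mathrm{e}\,p\,(D+1)\leqslant N^{1-\alpha_1+o(1)}\leqslant 1. \]
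By Claim \ref{cl:far} and Lemma \ref{lem:LLL}, with positive probability no bad event occurs. Theorem \ref{thm:main} is proved. \qed

\end{document}
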